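\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sdir}{\mathcal S_{\mathrm{Dir}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[A short derivation of SBE with a Dirichlet condition]
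{A short derivation of the stochastic Burgers equation with a Dirichlet
condition at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardin, Djurdjevac, Gon\c{c}alves and Schnee studied the equilibrium energy
fluctuations of a noisy chain of oscillators coupled to a moving heat bath of
strength $n^{-\delta}$. Their theorem states convergence to the stochastic
Burgers equation, or to its linear part, with no boundary condition if
$\delta>1$ and with a Dirichlet condition at the origin if $\delta\le1$. We give
a short proof for every $\delta\ne1$, which quotes neither a uniqueness theorem
nor a Boltzmann--Gibbs principle. Uniqueness comes from a telescoping energy
identity for correlation functions, the same with and without a boundary. For
$\delta\le-1$ we obtain convergence on a larger space of test functions. At the
remaining value $\delta=1$ we prove that the Dirichlet conclusion is false.
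\end{abstract}

\subjclass[2020]{Primary 60K35; Secondary 60H15, 60F05}
\maketitle

\section{Introduction}

The slope of an interface that grows according to the Kardar--Parisi--Zhang
(KPZ) equation \cite{KPZ86} solves the stochastic Burgers equation (SBE)
\[
 \partial_t\Y=\fa\Delta\Y+\fb\nabla(\Y^2)+\sqrt{2\fc}\,\nabla\mathcal W ,
\]
with $\fa,\fc>0$, $\fb\in\R$ and $\mathcal W$ a space-time white noise. Weak KPZ
universality predicts that this equation governs the fluctuations of conserved
quantities in weakly asymmetric one-dimensional systems. Since $\Y_t$ is only a
distribution, its square needs a definition. Two kinds of theory provide one.

\begin{itemize}
\item[1.] Pathwise theories, such as regularity structures \cite{H14}, build the
solution from the noise.
\item[2.] Energy solutions \cite{GJ14,GuJ13} describe the stationary solution by
a martingale problem, which suits limits of particle systems. Their uniqueness
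was proved by the Cole--Hopf transform in \cite{GP18}, and by constructing a
domain for the generator in \cite{GP20}. Dirichlet conditions on an interval
were treated in \cite{GPS20}. The semigroup theory of \cite{GPP24} covers many
domains, including the half-line.
\end{itemize}

The particle system considered here is the exponential chain of
\cite{BS12,BG14}. A configuration is a family $\xi=(\xi_x)_{x\in\Z}$ of positive
energies. Fix $\beta>0$ and $\lambda>-1$, and let $\nu$ be the product measure
whose marginals have density proportional to $u^\lambda e^{-\beta u}$. The
generator is
\begin{equation}\label{eq:gen}
 \alpha n^{-\kappa}A+\gamma S+n^{-\delta}B_z,
 \qquad \alpha\in\R,\quad\gamma>0,\quad\kappa\ge\tfrac12,\quad\delta\in\R,
\end{equation}
where
\[
 Af=\sum_x\xi_x(\xi_{x+1}-\xi_{x-1})\partial_{\xi_x}f,\qquad
 Sf=\sum_x\big[f(\xi^{x,x+1})-f(\xi)\big].
\]
Here $\xi^{x,x+1}$ is $\xi$ with the entries $x$ and $x+1$ swapped, and $B_z$ is
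the Langevin operator $B\varphi(u)=\varphi''(u)+(\lambda/u-\beta)\varphi'(u)$
acting on $\xi_z$. The site $z$ of this heat bath travels at the characteristic
velocity of the energy.

Without the bath, the energy fluctuations were identified in \cite{ABGS22}. The
bath was introduced by Bernardin, Djurdjevac, Gon\c{c}alves and Schnee
\cite{BDGS25}, whose main theorem says that it disappears in the limit if
$\delta>1$ and imposes a Dirichlet condition if $\delta\le1$. Their proof uses
three spaces of test functions for three ranges of $\delta$. It takes the
second-order Boltzmann--Gibbs principle from \cite{GJS17} and uniqueness from
\cite{GP18,GPP24}. In order to apply \cite{GPP24}, it compares two constructions
of the nonlinearity, checks fractional Sobolev estimates for a mollifier and,
for $\delta\le-1$, extends the martingale problem to more test functions.

This paper does two things. The first is to prove that theorem for all
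$\delta\neq1$ without those inputs, by means of three observations.
\begin{itemize}
\item[1.] A Dirichlet test function can be cut off within distance $O(1/n)$ of
the origin at no cost. The bath then does not act on the field, and all
$\delta<1$ are handled together.
\item[2.] The replacement estimates follow from explicit identities: a
telescoping sum for the quadratic current, and
$B(u^2)=2(\lambda+1-\beta u)$ at the bath.
\item[3.] The correlation functions of an energy solution satisfy a linear
hierarchy. In its energy identity the nonlinear terms telescope, and the one
remaining term is controlled by the one-dimensional trace inequality. This gives
uniqueness without constructing a generator, a resolvent or a semigroup for the
nonlinear equation.
\end{itemize}
Besides standard stochastic calculus and functional analysis, we use only
Mitoma's criterion, the martingale central limit theorem and the basic
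properties of Wiener chaos. The second is to show that the statement fails at
$\delta=1$, so that our range of $\delta$ is the whole range in which it is
true. We do not identify the limit at $\delta=1$.

Several ideas are borrowed. Adding forward and backward martingales goes back to
\cite{LZ88}, and to \cite{GuJ13} for the SBE. The telescoping sum is a variant
of the one-block estimate of \cite{GJS17}; a single-scale argument for another
model is in \cite{JM20}. The hierarchy is the dual form of the splitting of the
Burgers generator into raising and lowering parts \cite{GP20}. That Sobolev
bounds on these parts give uniqueness in the presence of a boundary is the
insight of \cite{GPP24}, the work closest to Section~\ref{sec:unique}.
Truncating in the degree comes from the graded sector condition
\cite{SVY00,HTV12}, and testing an equation against the time integral of its
solution is a classical PDE device.

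\medskip
\textbf{Outline of the paper.} Section~\ref{sec:model} contains the definitions
and statements. Section~\ref{sec:limit} shows that limit points exist and are
energy solutions, Section~\ref{sec:unique} proves uniqueness, and
Section~\ref{sec:critical} treats $\delta=1$. The auxiliary estimates are proved
in three appendices, which do not depend on
Sections~\ref{sec:limit}--\ref{sec:critical}.

\medskip
\textbf{Notation.} The horizon $T>0$ is fixed. We write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R^k)$,
$L^2_s(\R^k)$ for its symmetric functions, and $\cH^j$ for the Sobolev spaces.
The $L^p$ norm of a random variable is $\|\cdot\|_p$. For a process $X$ we set
$X_{s,t}=X_t-X_s$ and $\|X\|_*=\|\sup_{t\le T}|X_t|\,\|_2$. Constants hidden in
$\lesssim$ may depend on $T$, the parameters and fixed test functions, but not
on $n$, $\ell$, $\eps$ or time.

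\section{The model and main results}\label{sec:model}

\subsection{Description of the model}
Under $\nu$ each coordinate has all moments, mean $\rho=(\lambda+1)/\beta$ and
variance $\sigma^2=(\lambda+1)/\beta^2$. We work in macroscopic time and write
\[
 \eta(t)=\xi(tn^2),\qquad \bar\eta_x=\eta_x-\rho,\qquad
 c_n=2\alpha\rho n^{2-\kappa},\qquad z=z(t)=-\lfloor c_nt\rfloor .
\]
The object of the theorem is the Markov process with generator \eqref{eq:gen},
started from its invariant law $\nu$; for its construction see
\cite[Appendix A]{BG14} and \cite[Section 2.1]{BDGS25}. If $\lambda<1$ the
Langevin diffusion reaches $0$, and it is understood to be reflected there. We
use the definition of the process in the following form.

There are independent Poisson processes $N^y$ of rate $\gamma n^2$, counting the
swaps of $y$ and $y+1$, and a Brownian motion $W$, such that
\begin{equation}\label{eq:sde}
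\begin{split}
 d\varphi(\eta_x)={}&\alpha n^{2-\kappa}\varphi'(\eta_x)\eta_x
   (\eta_{x+1}-\eta_{x-1})\,dt+\one_{x=z}\,dU^\varphi\\
 &+[\varphi(\eta_{x+1})-\varphi(\eta_x)]\,dN^x
  +[\varphi(\eta_{x-1})-\varphi(\eta_x)]\,dN^{x-1},
\end{split}
\end{equation}
where the contribution of the bath is
\begin{equation}\label{eq:bath}
 dU^\varphi=n^{2-\delta}B\varphi(\eta_z)\,dt
   +\sqrt{2n^{2-\delta}}\,\varphi'(\eta_z)\,dW .
\end{equation}
Integrands are taken at time $t-$, and $\varphi$ is any smooth even function
whose derivatives grow at most polynomially. For such $\varphi$ the function
$B\varphi$ is not singular at $0$. In $L^2(\nu)$ the operator $A$ is
antisymmetric, while $S$ and $B_z$ are symmetric. Hence the reversed process
$\hat\eta(t)=\eta((T-t)-)$ has the same description in its own filtration, with
$-\alpha$ in place of $\alpha$, the bath at $\hat z(t)=z(T-t)$, the reversed
swap times, and a Brownian motion $\hat W$.

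\subsection{Spaces of test functions}
Let $\cS$ be the Schwartz space, and $\cS_0$ the subspace of functions that
vanish at $0$ together with all their derivatives. Let $\Sdir$ consist of the
functions whose restrictions to $[0,\infty)$ and $(-\infty,0]$ both extend to
odd Schwartz functions. It is a product of two closed subspaces of $\cS$, hence
a nuclear Fr\'echet space, and $\cS_0\subset\Sdir$ continuously. For $H\in\Sdir$
the derivatives $H'$ and $H''$ are taken away from the origin, where $H'$ may
jump. If $\cC$ is $\cS$ or $\Sdir$, then $\cC\subset\cH^1(\R)$ and
\begin{equation}\label{eq:ibp}
 H''\in\cC,\qquad\langle G,H''\rangle=-\langle G',H'\rangle
 \qquad(G,H\in\cC).
\end{equation}

\subsection{Fluctuation field}
In the moving frame the site $x$ has position $u_x=u_x(t)=(x+c_nt)/n$, so the
bath stays at $u_z\in[0,1/n)$. The fluctuation field is
\[
 \Y^n_t(H)=\frac1{\sqrt n}\sum_xH(u_x(t))\,\bar\eta_x(t).
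\]
By Lemma~\ref{lem:sup} and the Borel--Cantelli lemma,
$\sup_t\eta_x(t)=O(|x|)$ almost surely for fixed $n$. Thus $\Y^n$ is c\`adl\`ag
in the dual of each space above. If $H$ is piecewise continuous and rapidly
decreasing, then, uniformly in $t$,
\begin{equation}\label{eq:static}
 \|\Y^n_t(H)\|_2^2=\frac{\sigma^2}n\sum_xH(u_x)^2
 \longrightarrow\sigma^2\|H\|^2 .
\end{equation}

\subsection{Stochastic partial differential equations}
A white noise $\Y_t$ extends by continuity to all test functions in $L^2(\R)$.
With $\iota^u_\eps=\eps^{-1}\one_{(u,u+\eps]}$, put
\[
 q^\eps_t(H)=\int_\R\Y_t(\iota^u_\eps)^2H'(u)\,du,\qquad
 \Q^\eps_t(H)=\int_0^tq^\eps_r(H)\,dr .
\]

\begin{definition}\label{def:energy}
A process $\Y$ in $\mathcal D([0,T],\cC')$ is a \emph{stationary energy solution
of SBE$(\cC)$} with parameters $\fa,\fb,\fc$ if:
\begin{itemize}
\item[i)] each $\Y_t$ is a white noise of variance $\fc/\fa$;
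\item[ii)] for some $C_0$, all $H\in\cC$, $s<t$ and $0<\eps'<\eps<1$,
\[
 \|\Q^\eps_{s,t}(H)-\Q^{\eps'}_{s,t}(H)\|_2^2\le C_0\,\eps\,(t-s)\|H'\|^2,
\]
so that $\Q_t(H)=\lim_{\eps\to0}\Q^\eps_t(H)$ exists in $L^2$;
\item[iii)] for $H\in\cC$, the process
\[
 M_t(H)=\Y_{0,t}(H)-\fa\int_0^t\Y_r(H'')\,dr+\fb\,\Q_t(H)
\]
is a continuous martingale in the filtration of $\Y$, with quadratic variation
$2\fc t\|H'\|^2$;
\item[iv)] the process $(\Y_{T-t})_t$ satisfies iii) with $-\fb$ in place of
$\fb$. Its martingales are denoted by $\hat M(H)$.
\end{itemize}
The solution satisfies \emph{(BC)} if
$\|\int_0^\cdot\Y_r(G_\eps)\,dr\|_*\to0$ as $\eps\to0$, both for
$G_\eps=\iota^0_\eps$ and for $G_\eps=\iota^0_\eps(-\,\cdot)$.
\end{definition}

These are the definitions of \cite{BDGS25}. Solutions are continuous by
Kolmogorov's criterion, since ii) and \eqref{eq:q} with $\eps=\sqrt{t-s}$ give
$\|\Q_{s,t}(H)\|_2^2\lesssim(t-s)^{3/2}$. When $\fb=0$, conditions i) and iii)
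alone define the stationary Ornstein--Uhlenbeck process, which is reversible and
so satisfies iv).

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\kappa\ge1/2$ and $\delta\ne1$. Put $\cC=\cS$ if $\delta>1$ and $\cC=\Sdir$
if $\delta<1$. Then $\Y^n$ converges in law in $\mathcal D([0,T],\cC')$ to the
stationary energy solution of SBE$(\cC)$ with
\[
 \fa=\gamma,\qquad\fb=\alpha\one_{\kappa=1/2},\qquad\fc=\gamma\sigma^2 .
\]
If $\delta<1$, the limit also satisfies (BC).
\end{theorem}

We prove in Section~\ref{sec:limit} that the sequence is tight and that every
limit point has these properties. The next theorem then completes the proof. Its
statement is known \cite{GP18,GPP24,BDGS25}; we give a direct proof.

\begin{theorem}\label{thm:unique}
For $\cC\in\{\cS,\Sdir\}$ and given $\fa,\fb,\fc$, stationary energy solutions
of SBE$(\cC)$ are unique in law.
\end{theorem}

\begin{prop}\label{prop:critical}
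If $\delta=1$, no subsequence of $\Y^n$ converges in law in
$\mathcal D([0,T],\Sdir')$ to a stationary energy solution of SBE$(\Sdir)$,
whatever the parameters $\fa,\fb,\fc$.
\end{prop}

\begin{remark}
Theorem 2.9 of \cite{BDGS25} is stated with $\cS$ for $\delta>1$, with $\Sdir$
for $-1<\delta\le1$ and with $\cS_0$ for $\delta\le-1$. The last case follows
from Theorem~\ref{thm:main} by restriction to $\cS_0$. So
Theorem~\ref{thm:main} contains that statement for all $\delta\ne1$, and
Proposition~\ref{prop:critical} disproves it for $\delta=1$. In two
normalizations we follow the computations of \cite{BDGS25} rather than its
displayed statements: the shift $c_nt$ is measured in lattice units, and $\fc$
is $\gamma\sigma^2$ rather than $\gamma\sigma$, as condition i) requires.
\end{remark}

\section{Existence and characterization of limit points}\label{sec:limit}

Throughout this section $\delta\ne1$, and $\cC$ is as in Theorem~\ref{thm:main}.

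\subsection{Characterization of limit points}
Tightness and the continuity of limit points are checked in
Subsection~\ref{sec:tight}. Assume for now that $\Y^n\to\Y$ in law along a
subsequence, with $\Y$ continuous. Condition i) follows from \eqref{eq:static}
and Lindeberg's theorem.

\subsubsection{The martingale problem}
Fix $H\in\cC$. If $\delta>1$, let $H_n=H$. If $\delta<1$, let
$H_n(u)=\chi(nu)H(u)$, where $\chi$ is smooth, vanishes on $[-1,1]$ and equals
$1$ outside $[-2,2]$. In the second case $|H(u)|\lesssim|u|$. So in both cases
$H_n\in\cS$ and
\begin{equation}\label{eq:Hn}
 |H_n-H|\lesssim1/n,\qquad|H_n'|\lesssim1,\qquad|H_n''|\lesssim n .
\end{equation}
Put $g_x=n[H_n(u_{x+1})-H_n(u_x)]$. These numbers are bounded, and
$n^{-1}\sum_xg_x^2\to\|H'\|^2$ uniformly in time. Define
\[
 \Q^n_t=\int_0^t\sum_xg_x\bar\eta_x\bar\eta_{x+1}\,dr,\qquad
 M^n_t=n^{-3/2}\sum_x\int_0^tg_x(\eta_x-\eta_{x+1})\,(dN^x-\gamma n^2dr).
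\]

\begin{lemma}\label{lem:decomp}
We have
\begin{equation}\label{eq:decomp}
 \Y^n_{0,t}(H)=\gamma\int_0^t\Y^n_r(H'')\,dr-\alpha n^{1/2-\kappa}\Q^n_t
   +M^n_t+R^n_t,
\end{equation}
with $\|R^n\|_*\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fb}(c), equation \eqref{eq:sde} holds for $\varphi(u)=u$, with
a bath term $U$. Multiply it by $n^{-1/2}H_n(u_x(t))$, sum over $x$ by parts,
and use
$\eta_x\eta_{x+1}=\bar\eta_x\bar\eta_{x+1}+\rho(\bar\eta_x+\bar\eta_{x+1})+\rho^2$
and $\dot u_x=2\alpha\rho n^{1-\kappa}$. This gives \eqref{eq:decomp} with
\begin{gather}
 R^n_t=\Y^n_{0,t}(H-H_n)+\int_0^t\Y^n_r(E_n)\,dr
   +\frac1{\sqrt n}\int_0^tH_n(u_z)\,dU,\label{eq:R}\\
 E_n=\gamma(\Delta_nH_n-H'')+2\alpha\rho n^{1-\kappa}(H_n'-\nabla_nH_n).\notag
\end{gather}
Here $\nabla_n$ and $\Delta_n$ are the centred first and second difference
quotients of step $1/n$.

Let $\delta>1$. The first term of \eqref{eq:R} is zero. Taylor's formula gives
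$|E_n(u)|\lesssim n^{-1}(1+|u|)^{-1}$, so the second term has norm $O(1/n)$ by
the equality in \eqref{eq:static}. The third has squared norm $O(n^{1-\delta})$
by Lemma~\ref{lem:fb}(c).

Let $\delta<1$. Now the third term is zero, because $H_n(u_z)=0$. The Taylor
bound on $E_n$ still holds for $|u|>3/n$. For $|u|\le3/n$ we have
$|E_n|\lesssim n$ by \eqref{eq:Hn}. This region contributes to $\Y^n_r(E_n)$ a
sum $\sqrt n\sum_{|x-z|\le4}a_x\bar\eta_x$ with bounded deterministic $a_x$. By
Lemma~\ref{lem:linear}, its time integral has squared norm
$O(n^{-1}+n^{\delta-1})$. Finally,
\[
 \sup_t|\Y^n_t(H-H_n)|\lesssim
 n^{-3/2}\Big(\rho+\max_{|x|\le|c_n|T+2}\ \sup_t\eta_x(t)\Big).
\]
The maximum runs over $O(n^2)$ sites. By Lemma~\ref{lem:sup} with
$p\ge4+|\delta|$, its $L^p$ norm is $O(n)$. So the first term has norm
$O(n^{-1/2})$.
\end{proof}

\subsubsection{The nonlinear term}
Fix $\eps\in(0,1)$, let $\ell=\lceil\eps n\rceil\ge2$, and put
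\begin{equation}\label{eq:pi}
 \pi^\ell_x=\binom\ell2^{-1}\sum_{0\le i<j<\ell}\bar\eta_{x+i}\bar\eta_{x+j},
 \qquad\Q^{n,\eps}_t=\int_0^t\sum_xg_x\pi^\ell_x\,dr .
\end{equation}
Lemma~\ref{lem:quadratic}, applied to $g_x\one_{[s,t]}$, gives
\begin{equation}\label{eq:BG}
 \limsup_n\E\sup_{r\in[s,t]}|\Q^n_{s,r}-\Q^{n,\eps}_{s,r}|^2
 \le\frac{70\sigma^4}\gamma\,\eps\,(t-s)\|H'\|^2 .
\end{equation}

We claim that $\Q^{n,\eps}\to\Q^\eps(H)$ in law, jointly with $\Y^n$ and for
finitely many $\eps$ at once. For a symmetric kernel $K$ let
$\mathcal Z^n_t(K)=n^{-1}\sum_{x\ne y}K(u_x,u_y)\bar\eta_x\bar\eta_y$. By
independence,
\begin{equation}\label{eq:static2}
 \|\mathcal Z^n_t(K)\|_2^2=\frac{2\sigma^4}{n^2}\sum_{x\ne y}K(u_x,u_y)^2 .
\end{equation}
Since $g_x=n\int_{u_x}^{u_{x+1}}H_n'$, we have
$\sum_xg_x\pi^\ell_x=\mathcal Z^n_t(K^n_\eps)$ with
\[
 K^n_\eps(v,v')=\frac{n^2}{\ell(\ell-1)}\int H_n'(u)\,
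 \one\big\{v,v'\in[u-\tfrac1n,u+\tfrac{\ell-1}n]\big\}\,du .
\]
These kernels converge uniformly, with uniform rapid decay, to the continuous
kernel $K_\eps$ of \eqref{eq:q}, whose double Wiener integral $I_2(K_\eps)$ is
$q^\eps(H)$. For $G\in\cC$,
\[
 \mathcal Z^n_t(G\otimes G)=\Y^n_t(G)^2-\frac1n\sum_xG(u_x)^2\bar\eta_x^2,
\]
and the subtracted term tends to $\sigma^2\|G\|^2$ in $L^2$, uniformly in $t$.
Hence $\int_0^\cdot\mathcal Z^n_r(K)\,dr$ converges, jointly with $\Y^n$, to
$\int_0^\cdot I_2(K)(\Y_r)\,dr$ whenever $K$ is a linear combination of kernels
$G\otimes G$. Such $K$ are dense in $L^2_s(\R^2)$. By \eqref{eq:static2} and the
isometry of $I_2$, replacing $K^n_\eps$ and $K_\eps$ by $K$ costs
$O(\|K_\eps-K\|)+o(1)$ in $\|\cdot\|_*$. The claim follows.

Now \eqref{eq:BG} for $\eps$ and $\eps'$, the triangle inequality and Fatou's
lemma give condition ii), even with a supremum in time. In particular
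$\|\Q^\eps(H)-\Q(H)\|_*\to0$. Letting $\eps\to0$ in the claim and in
\eqref{eq:BG}, we get
\begin{equation}\label{eq:Qconv}
 (\Y^n,\Q^n)\longrightarrow(\Y,\Q(H))\quad\text{in law.}
\end{equation}

\subsubsection{Convergence of the martingale}\label{sec:mart}
We use \cite[Theorem 7.1.4]{EK86}: square-integrable martingales started at $0$
converge in law to a Brownian motion of variance $c$ if their predictable
quadratic variations are continuous and tend to $ct$ in probability, and their
largest jumps tend to $0$ in $L^2$. Here
\[
 \langle M^n\rangle_t=\int_0^t\frac\gamma n\sum_xg_x^2(\eta_x-\eta_{x+1})^2\,dr .
\]
The integrand has mean tending to $2\gamma\sigma^2\|H'\|^2$ and variance
$O(1/n)$. Moreover,
\[
 \E\sum_{t\le T}|M^n_t-M^n_{t-}|^4
 =\gamma n^{-4}\int_0^T\sum_xg_x^4\,\E(\eta_x-\eta_{x+1})^4\,dr\lesssim n^{-3}.
\]
So $M^n$ converges to a Brownian motion of variance $2\gamma\sigma^2\|H'\|^2$.
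By \eqref{eq:decomp} and \eqref{eq:Qconv}, $(\Y^n,M^n)\to(\Y,M(H))$ in law.
Since $M^n_t$ is bounded in $L^2$, the martingale property passes to the limit.
This is condition iii).

The reversed field is the field of $\hat\eta$, for which $\alpha$ and $c_n$
change sign and the frame is shifted by the constant $c_nT$. None of our
estimates depends on this shift. The quadratic term of the reversed field is
$\Q^n_T-\Q^n_{T-t}$, so the same argument gives condition iv).

\subsubsection{The boundary condition for $\delta<1$}
Let $G_\eps$ be as in (BC). Lemma~\ref{lem:linear} with $a_x=G_\eps(u_x)/(2n)$
and $\ell=\lceil\eps n\rceil+1$ gives
$\limsup_n\|\int_0^\cdot\Y^n_r(G_\eps)\,dr\|_*^2\lesssim\eps$. Approximate
$G_\eps$ in $L^2(\R)$ by elements of $\cC$, and use \eqref{eq:static}, i) and
Fatou's lemma. This yields
$\|\int_0^\cdot\Y_r(G_\eps)\,dr\|_*^2\lesssim\eps$, hence (BC).

\subsection{Tightness}\label{sec:tight}
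By Mitoma's criterion \cite{M83}, if $\cC$ is a nuclear Fr\'echet space and
$\Y^n(H)$ is tight in $\mathcal D([0,T],\R)$ for every $H\in\cC$, then $\Y^n$ is
tight in $\mathcal D([0,T],\cC')$, and every subsequence has a further
subsequence converging in law.

Lemma~\ref{lem:decomp}, the bound \eqref{eq:BG} and the convergence of $M^n$ to
a Brownian motion did not use the convergence of $\Y^n$. The variables
$\Y^n_0(H)$ are bounded in $L^2$. By \eqref{eq:static} and \eqref{eq:static2},
so are the time derivatives of $\int_0^\cdot\Y^n_r(H'')\,dr$ and, for fixed
$\eps$, of $\Q^{n,\eps}$. The $\frac12$-H\"older norms of these two processes
are therefore bounded in $L^2$, and both are tight in $C([0,T],\R)$. By
\eqref{eq:BG} with $\eps$ arbitrarily small, $\Q^n$ is tight there too. Thus
\eqref{eq:decomp} shows that $\Y^n(H)$ is tight and has continuous limit points.
Since $\cC$ is separable, the limit points of $\Y^n$ are continuous.

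\section{Uniqueness in law}\label{sec:unique}

Let $\cC\in\{\cS,\Sdir\}$ and let $\Y$ be a stationary energy solution of
SBE$(\cC)$. Multiplying $\Y$ by a constant, which changes $\fb$, we may assume
that $\fc=\fa$. We use the notation of Appendix~\ref{app:gauss}, and write
$I^r_k(f)$ for the $k$-fold Wiener integral of $f$ with respect to $\Y_r$.

\subsection{The hierarchy of correlation functions}

\begin{lemma}\label{lem:ito}
Let $H\in\cC$, $k\ge1$, $f=H^{\otimes k}$ and
$D_r=kI^r_{k-1}(H^{\otimes(k-1)})$. For $s<t$,
\begin{equation}\label{eq:ito}
 I^t_k(f)-I^s_k(f)=\fa\int_s^tI^r_k(\Delta f)\,dr+\int_s^tD_r\,dM_r(H)
 -\lim_{\eps\to0}\fb\int_s^tD_r\,q^\eps_r(H)\,dr,
\end{equation}
where the limit exists in $L^1$.
\end{lemma}

\begin{proof}
Write $X=\Y(H)$. Then $I^r_k(f)=h(X_r)$ and $D_r=h'(X_r)$ for a Hermite
polynomial $h$. The product formula \eqref{eq:product} and \eqref{eq:ibp} give
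\[
 h'(X_r)\Y_r(H'')+h''(X_r)\|H'\|^2=I^r_k(\Delta f).
\]
Cut $[s,t]$ into $\lceil\eps^{-1/2}\rceil$ equal intervals. On each such
interval $[t_j,t_{j+1}]$ consider the continuous semimartingale
\[
 X^\eps_r=X_{t_j}+\fa\int_{t_j}^r\Y_{r'}(H'')\,dr'+M_{t_j,r}(H)
   -\fb\,\Q^\eps_{t_j,r}(H).
\]
The intervals have length $O(\eps^{1/2})$. So
$\|X^\eps_r-X_r\|_2\lesssim\eps^{3/4}$ by ii) and iii), and $X^\eps_r$ is
bounded in every $L^p$ by \eqref{eq:q}. For any polynomial $P$, H\"older's
inequality then gives
\[
 \|P(X^\eps_r)-P(X_r)\|_{3/2}\lesssim\eps^{3/4},\qquad
 \sup_r\|P(X^\eps_r)-P(X_r)\|_2\to0 .
\]
Apply It\^o's formula to $h(X^\eps)$ on each interval, add the results, and
replace $X^\eps$ by $X$ everywhere. The endpoints cause an $L^1$ error
$O(\eps^{-1/2}\eps^{3/4})$. So does the term containing $q^\eps$, since
$\|q^\eps_r(H)\|_3\lesssim\eps^{-1/2}$. The other time integrals cause an error
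$O(\eps^{3/4})$, and the error in the stochastic integral tends to $0$ by
It\^o's isometry.
\end{proof}

Fix $s\in[0,T)$ and a function $Z$ of $(\Y_r)_{r\le s}$ with $|Z|\le1$. For
$t\in[s,T]$ define $\psi_k(t),w_k(t)\in L^2_s(\R^k)$ by
\[
 \langle\psi_k(t),f\rangle=\E[Z\,I^t_k(f)],\qquad
 w_k(t)=\int_s^t\psi_k(r)\,dr .
\]
Bessel's inequality gives $\sum_k\|\psi_k(t)\|^2/k!\le1$, hence
$\sum_k\|w_k(t)\|^2/k!\le T^2$.

\begin{lemma}\label{lem:hierarchy}
For $t\in[s,T]$ and $k\ge1$, the function $w_k=w_k(t)$ belongs to $V_k$, and
\begin{equation}\label{eq:energy}
 \sum_{k\ge1}\frac{\|\nabla w_k\|^2}{k!}\le\frac{2T}\fa .
\end{equation}
For all $f\in V_k$,
\begin{equation}\label{eq:hierarchy}
 \langle\psi_k(t)-\psi_k(s),f\rangle=-\fa\langle\nabla w_k,\nabla f\rangle
 -\fb k\,\Gamma_k(w_{k+1},f)+\fb k(k-1)\,\Gamma_{k-1}(f,w_{k-1}),
\end{equation}
the last term being absent if $k=1$.
\end{lemma}

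\begin{proof}
Write \eqref{eq:ito} also for the reversed process, over the same stretch of
path, and add the two identities. The left sides cancel, and so do the terms
containing $\fb$. By linearity, for finitely many $f_k\in\cC_k$,
\[
 -2\fa\int_s^t\sum_kI^r_k(\Delta f_k)\,dr=m+\hat m,
\]
where $m$ and $\hat m$ are sums of forward and of backward stochastic integrals.
Each has second moment $2\fa(t-s)\sum_kk!\|\nabla f_k\|^2$. Indeed, $M(G)$ and
$M(H)$ have covariation $2\fa t\langle G',H'\rangle$ by polarization, different
chaoses are orthogonal, and
\[
 k^2(k-1)!\,\langle G,H\rangle^{k-1}\langle G',H'\rangle
 =k!\,\langle\nabla G^{\otimes k},\nabla H^{\otimes k}\rangle .
\]
Multiplying by $Z$ and taking expectations, we obtain
\[
 \Big|\sum_k\langle w_k,\Delta f_k\rangle\Big|^2
 \le\frac{2T}\fa\sum_kk!\,\|\nabla f_k\|^2 .
\]
As $\cC_k$ is a core, this extends to $f_k$ in the domain of $\Delta$. Take
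$f_k=\Pi_Lw_k/k!$ for $k\le N$, where $\Pi_L$ is the spectral projection of
$-\Delta$ on $[0,L]$. The inequality becomes
$\sum_{k\le N}\|(-\Delta)^{1/2}\Pi_Lw_k\|^2/k!\le2T/\fa$. Letting $L,N\to\infty$
gives $w_k\in V_k$ and \eqref{eq:energy}.

Next let $f=H^{\otimes k}$, multiply \eqref{eq:ito} by $Z$ and take
expectations. The stochastic integral drops out, and
$\langle w_k,\Delta f\rangle=-\langle\nabla w_k,\nabla f\rangle$. By
\eqref{eq:product} and \eqref{eq:q},
\begin{align*}
 \E\Big[Z\int_s^tD_r\,q^\eps_r(H)\,dr\Big]
 ={}&k\langle w_{k+1},K_\eps\otimes H^{\otimes(k-1)}\rangle
  +2k(k-1)\langle w_{k-1},K_\eps H\otimes H^{\otimes(k-2)}\rangle\\
 &+k(k-1)(k-2)\langle H,K_\eps H\rangle\langle w_{k-3},H^{\otimes(k-3)}\rangle,
\end{align*}
where terms with a zero coefficient are omitted. As $\eps\to0$, the first term
tends to $k\Gamma_k(w_{k+1},f)$ by \eqref{eq:tracelimit}. Also
\[
 K_\eps H=\int H'(u)\langle\iota^u_\eps,H\rangle\,\iota^u_\eps\,du
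 \longrightarrow HH'\quad\text{in }L^2(\R).
\]
So the third term tends to $0$, because $\int H^2H'=0$. After integrating
$2HH'=(H^2)'$ by parts, the second tends to $-k(k-1)\Gamma_{k-1}(f,w_{k-1})$.
This proves \eqref{eq:hierarchy} for $f=H^{\otimes k}$. Both sides are linear
and, by \eqref{eq:trace}, continuous in $f\in\cH^1$, so the identity holds on
$V_k$.
\end{proof}

\subsection{Uniqueness for SBE$(\cS)$ and SBE$(\Sdir)$}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Two solutions have the same law at any single time. Suppose that they have the
same joint law at times $t_1<\dots<t_j=s$, and let $Z$ be a function of the
values at these times, with $|Z|\le1$. We show that the functions $\psi_k(t)$ of
the two solutions agree for every $t>s$. Since the Wiener chaoses span $L^2$,
the joint laws at $t_1,\dots,t_j,t$ then agree, and the theorem follows by
induction on $j$.

From now on let $\psi_k$ and $w_k$ denote the differences between the two
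solutions. They satisfy \eqref{eq:hierarchy} with $\psi_k(s)=0$, and $\psi_0=0$.
Put
\[
 e_k=\frac{\|w_k\|^2_{\cH^1}}{k!},\qquad
 J_k=\frac{\fb\,\Gamma_k(w_{k+1},w_k)}{(k-1)!},\qquad J_0=0 .
\]
By Lemma~\ref{lem:hierarchy}, $\sum_ke_k$ is bounded on $[s,T]$. Taking
$f=w_k(t)/k!$ in \eqref{eq:hierarchy} gives, for almost every $t$,
\begin{equation}\label{eq:telescope}
 \frac12\frac d{dt}\frac{\|w_k\|^2}{k!}+\fa\frac{\|\nabla w_k\|^2}{k!}
 =J_{k-1}-J_k .
\end{equation}
By symmetry, $\|\partial_1w_N\|^2=\|\nabla w_N\|^2/N\le(N-1)!\,e_N$. Hence
\eqref{eq:trace} yields
\[
 |J_N|\le|\fb|\sqrt{N(N+1)\,e_Ne_{N+1}}\le|\fb|\,N(e_N+e_{N+1}).
\]
Sum \eqref{eq:telescope} over $k\le N$ and integrate in time:
\[
 \frac12\sum_{k=1}^N\frac{\|w_k(t)\|^2}{k!}
 \le|\fb|\,N\int_s^T(e_N+e_{N+1})\,dr .
\]
The integrals on the right are summable in $N$, while $\sum_N1/N=\infty$. So the
right side tends to $0$ along a subsequence, and $w_k(t)=0$ for all $k$ and $t$.
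By \eqref{eq:hierarchy}, $\psi_k(t)=0$ as well.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\subsection{Uniqueness for SBE$(\cS_0)$ with (BC)}
The following consequence was not needed above. We include it because
\cite{BDGS25} uses it to describe the limit for $\delta\le-1$. The approximation
in the proof is that of \cite{BGJS22,BDGS25}.

\begin{corollary}
Stationary energy solutions of SBE$(\cS_0)$ satisfying (BC) are unique in law.
\end{corollary}

\begin{proof}
At fixed times, all terms in ii)--iv) are continuous maps from $H\in\cH^2$ to
square-integrable random variables. All but $\int\Y_r(H'')\,dr$ are continuous
in $\cH^1$. So these conditions extend to the closure of $\cS_0$, namely to all
$H\in\cH^2(\R)$ with $H(0)=H'(0)=0$. Let $H\in\Sdir$ be supported in
$[0,\infty)$, and let $\theta\in C_c^\infty(\R)$ equal $1$ on $[0,1]$. The
function
\[
 H_\eps(u)=H(u)-H'(0+)\,\theta(u)\one_{u>0}\int_0^u(1-v/\eps)_+\,dv
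\]
lies in that closure. As $\eps\to0$, $H_\eps\to H$ in $\cH^1$ and
$H_\eps''-H'(0+)\iota^0_\eps\to H''$ in $L^2$. The negative half-line is treated
symmetrically. By (BC), conditions ii)--iv) therefore hold for every
$H\in\Sdir$, which is all that the proof of Theorem~\ref{thm:unique} uses.
\end{proof}

\section{The critical coupling $\delta=1$}\label{sec:critical}

If $H'$ jumps at the origin, then $n^{-1}\sum_x(\Delta_nH)(u_x)^2$ is of order
$n$, whereas it is estimated as $O(1)$ in \cite[Section 3.1.1]{BDGS25}. The term
at stake is the one that we controlled by Lemma~\ref{lem:linear}, and that step
needs $\delta<1$. We now show that the restriction is necessary.

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Suppose that $\Y$ is such a limit. Fix $H\in\cS$ equal to $1$ on $[-1,1]$. The
identities \eqref{eq:decomp} and \eqref{eq:R} hold at $\delta=1$ with $H_n=H$.
The term containing $E_n$ still tends to $0$. The bath term has second moment
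$O(t)$ by Lemma~\ref{lem:fb}(c). So do $M^n_t$ and $\int_0^t\Y^n_r(H'')\,dr$.
By \eqref{eq:BG} and \eqref{eq:static2} with $\eps=1/2$, also
$\limsup_n\|\Q^n_t\|_2^2\lesssim t$. Thus
$\limsup_n\|\Y^n_{0,t}(H)\|_2\lesssim\sqrt t$. Approximating $H$ in $L^2(\R)$ by
elements of $\Sdir$, and using \eqref{eq:static} and Fatou's lemma, we get
\begin{equation}\label{eq:smallt}
 \|\Y_{0,t}(H)\|_2\lesssim\sqrt t .
\end{equation}

For $G\in\Sdir$, conditions iii) and iv) give
$-2\fa\int_0^t\Y_r(G'')\,dr=M_t(G)+\hat M_{T-t,T}(G)$. The first term on the
right is orthogonal to $\Y_0(H)$, and the second to $\Y_t(H)$. Hence
\[
 2\fa\Big|\int_0^t\E[\Y_r(G'')\Y_0(H)]\,dr\Big|
 =\big|\E[\hat M_{T-t,T}(G)\,\Y_{0,t}(H)]\big|\le Ct\|G'\|,
\]
with $C$ independent of $G$. By i) and \eqref{eq:smallt}, the integrand tends to
$(\fc/\fa)\langle G'',H\rangle$ as $r\to0$. Dividing by $t$ and letting $t\to0$,
we find
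\[
 2\fc\,|\langle G'',H\rangle|\le C\|G'\|\qquad\text{for all }G\in\Sdir .
\]
Choose $G_1\in\Sdir$ supported in $[-1,1]$ and equal to $|u|$ near $0$, and let
$G(u)=G_1(Lu)$ with $L\ge1$. Then $\langle G'',H\rangle=-2L$ and
$\|G'\|=\sqrt L\,\|G_1'\|$. This is a contradiction for large $L$.
\end{proof}

\appendix

\section{Tools for the time-inhomogeneous dynamics}

\begin{lemma}\label{lem:sup}
For every even $p\ge2$ there is $C_p$ such that
$\E\sup_{t\le T}\eta_x(t)^p\le C_pn^{2+|\delta|}$ for all $x$ and $n$.
\end{lemma}

\begin{proof}
Take $\varphi(u)=u^p$ in \eqref{eq:sde} and \eqref{eq:bath}. All integrands are
polynomials in $\eta$, and all rates are $O(n^{2+|\delta|})$. Bound the $dt$ and
$dN$ integrals by their total variation and the $dW$ integral by Doob's
inequality, and use stationarity.
\end{proof}

\begin{lemma}\label{lem:fb}
Let $a$ be a bounded measurable function on $[0,T]$.
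\begin{itemize}
\item[(a)] Let $\phi_y(r,\xi)$ be polynomials in $\xi$, measurable in $r$, with
$\phi_y(r,\xi^{y,y+1})=-\phi_y(r,\xi)$ and
$\sum_y\sup_r\|\phi_y\|_2<\infty$. Then
\[
 \Big\|\int_0^\cdot\sum_y\phi_y(r,\eta(r))\,dr\Big\|_*^2
 \le\frac7{\gamma n^2}\int_0^T\sum_y\|\phi_y\|_2^2\,dr .
\]
\item[(b)] $\|\int_0^\cdot a\,\bar\eta_z\,dr\|_*^2
 \lesssim n^{\delta-2}\int_0^Ta^2\,dr$.
\item[(c)] Equation \eqref{eq:sde} holds for $\varphi(u)=u$ with a continuous
process $U$ in place of $U^\varphi$, and
$\|\int_0^\cdot a\,dU\|_*^2\lesssim n^{2-\delta}\int_0^Ta^2\,dr$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to treat finite sums. Let
$\Sigma_t=\sum_y\int_0^t\phi_y(r,\eta(r-))\,dN^y$, and let
$\Lambda_t=\gamma n^2\int_0^t\sum_y\phi_y\,dr$ be its compensator. Thus
$\Sigma_t=\Lambda_t+m_t$ for a martingale $m$. The reversed process makes the
same swaps, but starts each of them from the swapped configuration, where
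$\phi_y$ has the opposite sign. So $-\Sigma_t=\Lambda_t+\hat m_{T-t,T}$ for a
martingale $\hat m$ of the reversed process. Therefore
\[
 -2\Lambda_t=m_t+\hat m_{T-t,T},\qquad
 \|m_T\|_2^2=\|\hat m_T\|_2^2=\gamma n^2\int_0^T\sum_y\|\phi_y\|_2^2\,dr .
\]
Doob's inequality gives $2\|\Lambda\|_*\le5\|m_T\|_2$, and (a) follows.

(b) Under time reversal, the increments of the left side of \eqref{eq:sde}, of
the $\alpha$ term and of the jump terms all change sign. Hence so do those of
$U^\varphi$. Write \eqref{eq:bath} in both directions of time, then add and
subtract:
\begin{equation}\label{eq:LZ}
 -\sqrt{2n^{2-\delta}}\int_0^tB\varphi(\eta_z)\,dr
   =m^\varphi_t+\hat m^\varphi_{T-t,T},\qquad
 U^\varphi_t=\sqrt{n^{2-\delta}/2}\,\big(m^\varphi_t-\hat m^\varphi_{T-t,T}\big).
\end{equation}
Here $m^\varphi=\int_0^\cdot\varphi'(\eta_z)\,dW$ and
$\hat m^\varphi=\int_0^\cdot\varphi'(\hat\eta_{\hat z})\,d\hat W$. For
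$\varphi(u)=u^2$ we have $B\varphi(u)=-2\beta(u-\rho)$. Integrate $a$ against
the first identity, starting with step functions, and apply Doob's inequality.

(c) Take $\varphi(u)=\sqrt{u^2+\eps^2}$ and let $\eps\to0$ with $n$ fixed. On
$(0,\infty)$ we have $\varphi(u)\to u$ uniformly and $\varphi'\to1$ boundedly.
So \eqref{eq:sde} and the second identity in \eqref{eq:LZ} pass to the limit,
with $U_t=\sqrt{n^{2-\delta}/2}\,(W_t-\hat W_{T-t,T})$. Thus $\int a\,dU$ is a
difference of two Wiener integrals, and Doob's inequality applies again.
\end{proof}

\section{Gaussian analysis and a trace inequality}\label{app:gauss}

\subsection{Wiener chaos}
We recall some facts from \cite[Chapter 1]{N06}. Let $\Y$ be a white noise of
variance $1$; other variances reduce to this one by scaling. The multiple
integral $I_k(f)$ depends only on the symmetrization of $f\in L^2(\R^k)$. For
symmetric kernels, $\E[I_k(f)I_l(g)]=\one_{k=l}\,k!\,\langle f,g\rangle$. These
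integrals span a dense subspace of the square-integrable functions of $\Y$, and
for fixed $k$ their $L^p$ norms, $2\le p<\infty$, are equivalent. We have
$I_k(H^{\otimes k})=h_k(\Y(H))$, where $h_k$ is the monic Hermite polynomial for
the variance $\|H\|^2$, and $h_k'=kh_{k-1}$. For symmetric $f$ and $g$,
\begin{equation}\label{eq:product}
 I_k(f)I_l(g)=\sum_{j=0}^{k\wedge l}j!\binom kj\binom lj
 I_{k+l-2j}(f\otimes_jg),
\end{equation}
where $\otimes_j$ contracts $j$ pairs of variables.

Since $\Y(\iota^u_\eps)^2=I_2(\iota^u_\eps\otimes\iota^u_\eps)+\eps^{-1}$ and
$\int H'=0$, we get
\begin{equation}\label{eq:q}
 q^\eps(H)=I_2(K_\eps),\quad
 K_\eps=\int H'(u)\,\iota^u_\eps\otimes\iota^u_\eps\,du,\qquad
 \|q^\eps(H)\|_p\le C_p\,\eps^{-1/2}\|H'\| .
\end{equation}
The bound follows from
$\|K_\eps\|^2=\iint H'(u)H'(v)\langle\iota^u_\eps,\iota^v_\eps\rangle^2\,du\,dv
\le2\eps^{-1}\|H'\|^2$.

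\subsection{The Laplacian and the diagonal trace}
If $\cC=\cS$, let $P_\tau$ be the heat semigroup on $\R$. If $\cC=\Sdir$, let it
be the heat semigroup killed at $0$, which acts on each half-line by odd
reflection. In both cases $P_\tau\cC\subset\cC$, and the generator maps
$H\in\cC$ to $H''$. Let $\Delta$ be the self-adjoint generator of
$P_\tau^{\otimes k}$ on $L^2_s(\R^k)$, and let $\cC_k$ be the span of the
functions $H^{\otimes k}$, $H\in\cC$. This subspace of the domain is dense and
invariant under the semigroup, so it is a core
\cite[Proposition 1.3.3]{EK86}. On it,
$-\langle f,\Delta f\rangle=\|\nabla f\|^2$ by \eqref{eq:ibp}. Hence the domain
$V_k$ of $(-\Delta)^{1/2}$ is the closure of $\cC_k$ in $\cH^1(\R^k)$, and
$\|(-\Delta)^{1/2}f\|=\|\nabla f\|$ on $V_k$.

For $k\ge1$, $g\in\cH^1(\R^{k+1})$ and $f\in\cH^1(\R^k)$, set
\[
 \Gamma_k(g,f)=\int_{\R\times\R^{k-1}}g(u,u,v)\,\partial_1f(u,v)\,du\,dv .
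\]
For $g\in C_c^\infty$, the inequality $\sup\phi^2\le\|\phi\|\,\|\phi'\|$ on $\R$
gives $g(u,u,v)^2\le\|g(\cdot,u,v)\|^2_{\cH^1(\R)}$. Integrating over $(u,v)$,
we see that the diagonal trace extends continuously to $\cH^1$ and that
\begin{equation}\label{eq:trace}
 |\Gamma_k(g,f)|\le\|g\|_{\cH^1}\|\partial_1f\| .
\end{equation}
Translations are continuous in $\cH^1$. Therefore, as $\eps\to0$,
\begin{equation}\label{eq:tracelimit}
 \langle g,K_\eps\otimes H^{\otimes(k-1)}\rangle
 =\int_{[0,1]^2}\Gamma_k\big(g(\cdot+\eps a,\cdot+\eps b,\cdot),
   H^{\otimes k}\big)\,da\,db
 \longrightarrow\Gamma_k(g,H^{\otimes k}).
\end{equation}

\section{Replacement lemmas}

All coefficients in this appendix are deterministic measurable functions of
time.

\begin{lemma}\label{lem:linear}
Suppose that at all times $\sum_x|a_x|\le1$, and $a_x=0$ for $|x-z|>\ell$. Then
\[
 \Big\|\sqrt n\int_0^\cdot\sum_xa_x\bar\eta_x\,dr\Big\|_*^2
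 \lesssim\frac\ell n+n^{\delta-1}.
\]
\end{lemma}

\begin{proof}
Telescoping each $\eta_x-\eta_z$ gives
$\sum_xa_x\bar\eta_x=(\sum_xa_x)\bar\eta_z+\sum_yb_y(\eta_{y+1}-\eta_y)$. Here
$|b_y|\le1$, and at most $2\ell$ of the $b_y$ are nonzero. Apply
Lemma~\ref{lem:fb}(b) to the first term and Lemma~\ref{lem:fb}(a) to the second.
\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $\ell\ge2$, let $\pi^\ell_x$ be as in \eqref{eq:pi}, and suppose that
$\sum_x\sup_r|g_x|<\infty$. Then
\[
 \Big\|\int_0^\cdot\sum_xg_x(\bar\eta_x\bar\eta_{x+1}-\pi^\ell_x)\,dr\Big\|_*^2
 \le\frac{70\sigma^4}\gamma\,\frac\ell{n^2}\int_0^T\sum_xg_x^2\,dr .
\]
\end{lemma}

\begin{proof}
For $0\le i<j<\ell$, move the right factor and then the left one:
\[
 \bar\eta_x\bar\eta_{x+1}-\bar\eta_{x+i}\bar\eta_{x+j}
 =\bar\eta_x\sum_{y=x+1}^{x+j-1}(\eta_y-\eta_{y+1})
 +\bar\eta_{x+j}\sum_{y=x}^{x+i-1}(\eta_y-\eta_{y+1}).
\]
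Average over $(i,j)$ with the uniform law $\mathsf P$, multiply by $g_x$ and sum
over $x$. The result is $\sum_y\phi_y$, where
\[
 \phi_y=(\eta_y-\eta_{y+1})\sum_{m\ne y,y+1}c_{y,m}\bar\eta_m,\qquad
 c_{y,m}=\begin{cases}
  g_m\,\mathsf P(j>y-m),&m<y,\\
  \sum_{x\le y}g_x\,\mathsf P(j=m-x,\ i>y-x),&m>y+1 .
 \end{cases}
\]
Each $\phi_y$ changes sign under the swap of $y$ and $y+1$. The coefficient
$c_{y,m}$ vanishes unless $|m-y|<\ell$. For $m<y$ we have $|c_{y,m}|\le|g_m|$.
Each value of $j$ has probability at most $2/\ell$, so for $m>y+1$ we have
$|c_{y,m}|\le\frac2\ell\sum_{y-\ell<x\le y}|g_x|$. By independence and the
Cauchy--Schwarz inequality,
\[
 \|\phi_y\|_2^2=2\sigma^4\sum_mc_{y,m}^2\le10\sigma^4\sum_{y-\ell<x\le y}g_x^2 .
\]
Sum over $y$ and apply Lemma~\ref{lem:fb}(a).
\end{proof}

\end{document}
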